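\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Capillary hypersurfaces of low index in a wedge or a polyhedral cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact immersed capillary hypersurface in $\R^{n+1}$ whose boundary lies on $k$ hyperplanes with linearly independent normals. We prove that either $\Sigma$ is part of a sphere or its volume-constrained Morse index is at least $n-k-1$. The contact angles are arbitrary, and $\partial\Sigma$ need not be connected, embedded or convex. For a single hyperplane each component of $\partial\Sigma$ may have its own contact angle, and the bound is $\max\{1,n-2\}$. This answers a question of Souam on stable hypersurfaces, and examples show that this last bound cannot be raised by more than $3$.
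\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed hypersurface of constant mean curvature (CMC) in $\R^{n+1}$ is a critical point of area under a volume constraint. It need not be round, as Wente's torus \cite{W} shows, but Barbosa and do Carmo \cite{BD} proved that it is round if it is stable. Stability is the vanishing of the {\it index}, the number of independent volume-preserving deformations which lower the energy to second order.

The corresponding objects with boundary are the capillary hypersurfaces: they have constant mean curvature and meet the walls of a container at constant angles. Choe and Koiso \cite{CK} showed that a compact stable capillary hypersurface in a wedge, disjoint from the edge, is part of a sphere if the contact angles are at least $\pi/2$ and the boundary is embedded ($n=2$) or convex ($n\ge3$). They obtained the same conclusion in a half-space when the boundary is connected. Their theorem has since been extended as follows: i) Li and Xiong \cite{LX} allowed $k$ walls with linearly independent normals, keeping the hypotheses on the angles and on the boundary; ii) after work of Marinov \cite{Ma} and of Ainouz and Souam \cite{AS}, Souam \cite{So} removed these hypotheses in a half-space, provided that the whole boundary has one and the same contact angle; iii) for $k\geq2$ walls Souam \cite{So} removed the hypothesis on the boundary when all the angles are close to $\pi/2$.

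Three questions remain after these results. Can one treat several walls with no restriction on either the angles or the boundary? Is a stable hypersurface supported by one hyperplane a spherical cap when different boundary components may have different angles? This is posed as an open problem in \cite[Remark 3.3]{So}. And is stability really needed, or does a small index already force the hypersurface to be round? We obtain the following answer (\S\ref{main}):

\begin{quote}
\em Let $\Sigma\subset\R^{n+1}$ be a compact immersed capillary hypersurface which is not part of a sphere. If it is supported by $k$ hyperplanes with linearly independent normals, with an arbitrary contact angle on each, then its index is at least $n-k-1$. If it is supported by one hyperplane, with an arbitrary contact angle on each boundary component, then its index is at least $\max\{1,n-2\}$.
\end{quote}

Thus in a wedge with $n\ge4$ one can drop the hypotheses of \cite{CK} on the angles and on the boundary and, at the same time, replace stability by the condition that the index is at most $n-4$. Stable hypersurfaces are spherical for any $k\le n-2$ walls, and Souam's problem has an affirmative answer in every dimension. In \S\ref{ring} we compute that certain ring-shaped drops on a hyperplane have index $n+1$, so the second bound is optimal up to an additive constant. We also treat stable surfaces in a wedge of $\R^3$. For $n\geq3$ and $k\ge n-1$, which includes the wedge in $\R^4$, and for $n=2$, $k=3$, we obtain nothing new.

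The variation used in \cite{CK,LX,So} is a parallel displacement followed by a translation and a dilation. Its second variation is an integral whose weight changes sign for the angles at which a spherical drop avoids the edge (Remark \ref{weight}). Our main argument uses other variations. To every $3$-plane in the edge, with a choice of center, we attach three test functions whose second variations have negative sum unless $\Sigma$ is rotationally symmetric in that $3$-plane. This is an averaging argument in the spirit of Lawson and Simons \cite{LS}. The center is used to balance the test functions, as in Hersch's method \cite{He}. The $3$-plane is then moved in the Grassmannian until they are orthogonal to all the unstable directions. The argument is completed by a nodal domain argument of the kind used in \cite{RS,AS} and by a balancing formula.

Let us also mention some related work. Embedded capillary hypersurfaces in a wedge were studied without any stability assumption by McCuan \cite{Mc}, Park \cite{P}, and Jia, Wang, Xia and Zhang \cite{JWXZ}. Wang and Xia \cite{WX} classified the stable capillary hypersurfaces in a ball. Hong and Saturnino \cite{HS} bounded the index of a capillary surface from below in terms of its topology.

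\section{Preliminaries}\label{setting}

Let $n\ge2$ and let $\Pi_1,\dots,\Pi_k$ be hyperplanes of $\R^{n+1}$ through the origin, with unit normals $N_1,\dots,N_k$. We call them the {\it walls}. They bound the cone $W=\{x:\la x,N_i\ra\le0\text{ for all }i\}$, whose {\it edge} is
$$E=\Pi_1\cap\dots\cap\Pi_k,\qquad m=\dim E.$$
If the normals are linearly independent, then $m=n+1-k$. The origin may be moved to any point of $E$, and we shall do so freely.

Let $X:\Sigma\to\R^{n+1}$ be a smooth immersion of a compact connected oriented $n$-manifold with nonempty smooth boundary. Denote by $\nu$ its unit normal and by $\eta$ the outward unit conormal of $\partial\Sigma$, and put
$$A=d\nu,\qquad H=\tfrac1n\operatorname{tr}A,\qquad B=A-H\,\mathrm{Id},\qquad L=\Delta+|A|^2 .$$
So the unit sphere has $H=1$ for its outward normal. We say that $\Sigma$ is {\it capillary} if $H$ is constant and each component $C$ of $\partial\Sigma$ is mapped into a wall $\Pi_i$, with
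$$\la\nu,N_i\ra=-\cos\theta_C\quad\text{on }C$$
for a constant $\theta_C\in(0,\pi)$. This includes the capillary hypersurfaces in $W$ which avoid the intersections of the walls, but we do not require $X(\Sigma)$ to lie in $W$.

For a vector $e$ we write $X_e=\la X,e\ra$, $\nu_e=\la\nu,e\ra$, and so on, and $e^T$ is the tangential part of $e$. For a subspace $F$ we write $X_F$, $\nu_F$ for the orthogonal projections onto $F$. Integrals are taken over $\Sigma$ unless otherwise indicated. Recall that $\Sigma$ is real analytic in its interior and that
\begin{equation}\label{basic}
\Delta X=-nH\nu,\qquad L\nu=0,\qquad L\la X,\nu\ra=nH .
\end{equation}
Hence the map $Y=HX-\nu$ satisfies
\begin{equation}\label{Y}
\nabla Y_e=-Be^T,\qquad \Delta Y_e=|B|^2\nu_e .
\end{equation}

Along $C$ the vector $N_i$ lies in the plane spanned by $\nu$ and $\eta$, and $\la\eta,N_i\ra=\pm\sin\theta_C\ne0$. Differentiating $\la\nu,N_i\ra$ along $C$ shows that $\eta$ is a principal direction, say $A\eta=\kappa\eta$. Therefore a vector tangent to both $\Sigma$ and $\Pi_i$ is tangent to $C$, and so is its image under $B$. Set $q=-\kappa\la\nu,N_i\ra/\la\eta,N_i\ra$; this is $\kappa\cot\theta_C$ when $X(\Sigma)\subset W$. Then
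\begin{equation}\label{robin}
\kappa\la v,\eta\ra=q\la v,\nu\ra\quad\text{on }C,\quad\text{for all }v\in\Pi_i .
\end{equation}

The second variation of the energy (area plus wetting energy) is the quadratic form $Q(f)=Q(f,f)$, where
$$Q(f,g)=\int\big(\la\nabla f,\nabla g\ra-|A|^2fg\big)-\int_{\partial\Sigma}qfg ,$$
and the volume-preserving variations correspond to the space
$$\mathcal F=\Big\{f\in H^1(\Sigma):\int f=0\Big\};$$
see \cite[\S2.1]{AS}. The {\it index} $\Ind\Sigma$, often called the weak index, is the largest dimension of a subspace of $\mathcal F$ on which $Q$ is negative definite, and $\Sigma$ is {\it stable} if $\Ind\Sigma=0$. Let $\mathcal N\subset\mathcal F$ be the span of the eigenfunctions of $Q|_{\mathcal F}$ with negative eigenvalues. Then $\dim\mathcal N=\Ind\Sigma$ and
\begin{equation}\label{nonneg}
Q(f)\ge0\quad\text{for all }f\in\mathcal F\text{ which are $L^2$-orthogonal to }\mathcal N .
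\end{equation}

By a {\it Jacobi field} we mean a function $u$ with $Lu=0$ in $\Sigma$ and $\partial_\eta u=qu$ on $\partial\Sigma$, so that $Q(u,\cdot)=0$ on $H^1(\Sigma)$. Translations and rotations in the directions of $E$ preserve the walls. Accordingly
\begin{equation}\label{jacobi}
\nu_e\quad\text{and}\quad X_e\nu_v-X_v\nu_e\qquad(e,v\in E)
\end{equation}
are Jacobi fields, as one also checks from \eqref{basic} and \eqref{robin}.

We need two balancing formulas. The second one assumes that there is a vector $a$ such that
\begin{equation}\label{compat}
\la a,N_i\ra=\cos\theta_C\quad\text{whenever the component $C$ lies on }\Pi_i .
\end{equation}
Such a vector exists if the normals are linearly independent and each wall is met at a single angle. We always take $a$ orthogonal to $E$.

\begin{lemma}\label{balance}
Let $e\in E$ be a unit vector. Then
\begin{equation}\label{b1}
H\int X_e\nu_e=\int\nu_e^2>0 .
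\end{equation}
If $H=1$ and \eqref{compat} holds, then
\begin{equation}\label{b2}
\int|B|^2X_e\nu_e=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\la X,\nu\ra$ and $S=\nu_eX-he=\nu_eX^T-he^T$. Since $\nabla h=AX^T$ and $\nabla\nu_e=Ae^T$, we have $AS=\nu_e\nabla h-h\nabla\nu_e$. Using $\dv X^T=n-nHh$, $\dv e^T=-nH\nu_e$, the symmetry of $A$, and \eqref{basic}, we find
\begin{equation}\label{divS}
\dv S=n\nu_e,\qquad \dv(AS)=nH\nu_e,\qquad \dv(BS)=0 .
\end{equation}
Along $\partial\Sigma$ the field $S$ is tangent to the wall, so $S$ and $BS$ are tangent to $\partial\Sigma$. By \eqref{Y} and \eqref{divS},
$$0=\int\dv\big(Y_eS+X_eBS\big)=n\int Y_e\nu_e ,$$
which is the equality in \eqref{b1}. If $\nu_e$ vanished identically, then $\nabla X_e=e$ would be a unit vector field tangent to $\partial\Sigma$, and $X_e$ could not have a maximum. This proves \eqref{b1}.

Now let $H=1$ and assume \eqref{compat}. Then $Z=Y-a$ is tangent to the wall at each boundary point. Hence
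$$T=\nu_eZ-\la Z,\nu\ra e$$
is a tangent field on $\Sigma$, and $T$ and $BT$ are tangent to $\partial\Sigma$. We have $T=S'+e^T$, where $S'$ is defined like $S$ with $X-a$ in place of $X$. The local formulas \eqref{divS} hold for $S'$ too, so by \eqref{basic} and \eqref{Y},
\begin{equation}\label{divT}
\dv T=0,\qquad \dv(BT)=-|B|^2\nu_e .
\end{equation}
Therefore $0=\int\dv(Y_eT+X_eBT)=-\int|B|^2X_e\nu_e$.
\end{proof}

From now until the end of \S\ref{main} we assume $m\ge1$. Then $H\neq0$ by \eqref{b1}. Reversing $\nu$ and rescaling affect neither the index nor the solvability of \eqref{compat}, so we normalize $H=1$.

\section{Admissible variations}\label{admissible}

Let $F\subset E$ be a $3$-dimensional subspace and let $c\in F$. Put $x=X_F-c$ and define a map $f=f_{F,c}:\Sigma\to F$ by
\begin{equation}\label{test}
f=\la x,\nu\ra\frac{x}{|x|}-|x|\,\nu_F ,
\end{equation}
with $f=0$ where $x=0$. This map is Lipschitz, and it depends continuously on $(F,c)$ in the uniform norm. Its components $f_1,f_2,f_3$ in an orthonormal basis of $F$ will be our test functions. Since $dx$ has rank at least $2$, the set $\{x=0\}$ is closed and has measure zero. We fix either orientation of $F$ and denote its cross product by $\times$.

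\begin{lemma}\label{trace}
$\displaystyle\sum_{\alpha=1}^3Q(f_\alpha)=-\int\frac{|x\times\nu_F|^4}{|x|^4}$.
\end{lemma}

\begin{proof}
The components of $U=x\times\nu_F$ are Jacobi fields by \eqref{jacobi}, so $\sum Q(U_\alpha)=0$. Where $x\ne0$ put $y=x/|x|$. Then $U\perp y$ and $f=y\times U$, so $|f|=|U|$. Hence the terms of order zero, including those on the boundary, are the same for $f$ and for $U$, and
$$\sum Q(f_\alpha)=\int\big(|\nabla f|^2-|\nabla U|^2\big).$$
Let a prime denote the derivative along a tangent vector $v$. Then $f'=y'\times U+y\times U'$. The first summand is parallel to $y$, since $y'$ and $U$ are orthogonal to $y$, and the second is orthogonal to $y$. Moreover
$$|y'\times U|^2=\la y',f\ra^2,\qquad |y\times U'|^2=|U'|^2-\la y,U'\ra^2=|U'|^2-\la y',U\ra^2 .$$
For $w\in F$ orthogonal to $y$ we have $\la y',w\ra=\la v,w\ra/|x|$. Thus
$$|f'|^2-|U'|^2=\frac{\la v,f\ra^2-\la v,U\ra^2}{|x|^2}.$$
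Summing over an orthonormal basis of the tangent space and using $|f|=|U|$ gives
$$|\nabla f|^2-|\nabla U|^2=\frac{\la U,\nu\ra^2-\la f,\nu\ra^2}{|x|^2}.$$
Finally $\la U,\nu\ra=0$ and $\la f,\nu\ra=-|U|^2/|x|$.
\end{proof}

These variations need not preserve the volume. We now choose $F$ and $c$ so that they do, and so that they satisfy further orthogonality conditions.

\begin{lemma}\label{zero}
Let $\psi_1,\dots,\psi_j\in L^2(\Sigma)$, $j\ge0$, and let $E'\subset E$ be a subspace of dimension at least $j+3$. Then there are a $3$-dimensional subspace $F\subset E'$ and a point $c\in F$ such that
$$\int f_{F,c}=0,\qquad \int\psi_if_{F,c}=0\quad(i=1,\dots,j).$$
\end{lemma}

\begin{proof}
We may assume $\dim E'=j+3$. Let $M_R$ be the set of pairs $(F,c)$ with $F\subset E'$, $c\in F$ and $|c|\le R$. It is a disk bundle over the Grassmannian of $3$-planes in $E'$, hence a compact manifold with boundary, of dimension $3j+3$. Consider the vector bundle of rank $3j+3$ over $M_R$ with fiber $F^{j+1}$ at $(F,c)$, and its continuous section
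$$\sigma(F,c)=\Big(-\int f_{F,c},\ \int\psi_1f_{F,c},\ \dots,\ \int\psi_jf_{F,c}\Big).$$
We must show that $\sigma$ has a zero.

Let $c=Re_3$, where $e_1,e_2,e_3$ is an orthonormal basis of $F$. As $R\to\infty$,
$$|x|=R-X_{e_3}+O(R^{-1}),\qquad \la x,e_3\ra/|x|=-1+O(R^{-2}),$$
and therefore
$$\la f_{F,c},e_3\ra=-X_{e_1}\nu_{e_1}-X_{e_2}\nu_{e_2}+O(R^{-1}),$$
uniformly on $\Sigma$ and in the frame. By \eqref{b1}, $\int X_e\nu_e$ has a positive lower bound on the unit sphere of $E$. So we can fix $R$ such that the first component $\sigma_0$ of $\sigma$ satisfies $\la\sigma_0,c\ra>0$ on $\partial M_R$.

Choose orthonormal vectors $v_1,\dots,v_j\in E'$ and consider the section
$$\tau(F,c)=\big(c,(v_1)_F,\dots,(v_j)_F\big).$$
Its only zero is $(F_0,0)$, where $F_0$ is the orthogonal complement of the $v_i$ in $E'$. This zero is nondegenerate: if $F$ is the graph of a small linear map $P:F_0\to\operatorname{span}\{v_i\}$, then $(v_i)_F=P^*v_i+O(|P|^2)$. The sections $(1-t)\tau+t\sigma$, $0\le t\le1$, do not vanish on $\partial M_R$, because their first components have positive inner product with $c$. The number of zeros modulo $2$ of a transverse section is invariant under such homotopies. If $\sigma$ had no zero, neither would a close smooth approximation, whereas $\tau$ has exactly one. This is a contradiction.
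\end{proof}

The two lemmas lead to a symmetry result. Here the walls and the angles $\theta_C$ are completely arbitrary.

\begin{prop}\label{symmetry}
Suppose that $\Ind\Sigma\le m-3$. Then, for a suitable choice of the origin in $E$, there is a dense open subset of $\Sigma$ on which
\begin{equation}\label{radial}
\nu_E=\lambda X_E\quad\text{with a function }\lambda\ge0 .
\end{equation}
In particular $X(\Sigma)$ is invariant under $SO(E)$, and $X_e\nu_e\ge0$ on $\Sigma$ for all $e\in E$.
\end{prop}

\begin{proof}
{\it Step 1. Group actions.} Call a $3$-dimensional subspace $F\subset E$ {\it axial} if $(X_F-c)\times\nu_F\equiv0$ for some $c\in F$. In that case the infinitesimal rotations of $F$ about $c$ are tangent to the immersion and to the walls. They lift to Killing fields of $\Sigma$ tangent to $\partial\Sigma$, and these generate an isometric action of $SU(2)$ on $\Sigma$ for which $X$ and $\nu$ are equivariant. A lifted field vanishes at $p$ exactly when the rotation field vanishes at $X(p)$. So every point is fixed by a circle subgroup of $SU(2)$. Every circle subgroup contains $-1$, and hence the action descends to $SO(3)$. It preserves $Q$ and $\mathcal F$, and therefore $\mathcal N$.

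Let $F_1,\dots,F_s$, $s\ge0$, be a maximal family of mutually orthogonal axial subspaces, and choose the origin so that all their centers are $0$. The corresponding actions commute and define an action of $G=G_1\times\dots\times G_s$, where $G_i=SO(F_i)$.

\smallskip
{\it Step 2. We have $s\ge1$, and some $G_i$ acts trivially on $\mathcal N$.} Suppose not. An irreducible complex representation of $G$ on which exactly $t\geq1$ factors act nontrivially has dimension at least $3^t\ge3t$. Hence the space $\mathcal N^G$ of $G$-invariant elements of $\mathcal N$ has dimension
$$j\le\Ind\Sigma-3s\le m-3s-3 .$$
The orthogonal complement $E'$ of $F_1\oplus\dots\oplus F_s$ in $E$ has dimension $m-3s\ge j+3$. By Lemma \ref{zero} there are $F\subset E'$ and $c\in F$ such that the components of $f_{F,c}$ lie in $\mathcal F$ and are orthogonal to $\mathcal N^G$. These components are $G$-invariant, because $X_F$ and $\nu_F$ are. So they are orthogonal to all of $\mathcal N$. Now \eqref{nonneg} and Lemma \ref{trace} show that $F$ is axial, contrary to the maximality of the family.

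\smallskip
{\it Step 3. A sign property.} Say $G_1$ acts trivially on $\mathcal N$, and put $F=F_1$, $x=X_F$. Let $\mathcal H\subset H^1(\Sigma)$ be the space of functions whose average over $G_1$ vanishes. It is orthogonal to the $G_1$-invariant functions, both in $L^2$ and with respect to $Q$. In particular it is orthogonal to the constants and to $\mathcal N$, so $Q\ge0$ on $\mathcal H$ by \eqref{nonneg}.

Let $U:\Sigma\to F$ be a $G_1$-equivariant map whose components are Jacobi fields. We claim that $\la U,x\ra$ does not change sign. The rotations fixing $x(p)$ fix $p$, and hence $U(p)$. So $U$ is a multiple of $x$ at every point, and $U=0$ wherever $\la U,x\ra=0$. Let $D=\{\la U,x\ra>0\}$ and $e\in F$, and define $g=U_e$ on $D$, $g=0$ elsewhere. Then $g$ is Lipschitz, with $\nabla g=\nabla U_e$ on $D$ and $\nabla g=0$ almost everywhere outside $D$. Hence
$$Q(g)=Q(U_e,g)=0 .$$
Since $D$ is invariant and $U$ is equivariant, $g\in\mathcal H$. As $Q\ge0$ on $\mathcal H$, it follows that $Q(g,\cdot)$ vanishes on $\mathcal H$, and so on all of $H^1(\Sigma)$. Thus $Lg=0$, and $g$ is analytic in the interior of $\Sigma$. If $\la U,x\ra<0$ somewhere, then $g$ vanishes on an open set, so $g\equiv0$. This holds for every $e\in F$, so $D$ is empty. The claim is proved.

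\smallskip
{\it Step 4. Conclusion.} By \eqref{b1} we have $\int\la x,\nu\ra>0$. The claim for $U=\nu_F$ therefore gives $\nu_F=\lambda x$ with $\lambda\ge0$ on the dense open set $\{x\ne0\}$. Next let $v\in E$ be a unit vector orthogonal to $F$, and take
$$U=(X_v-t)\,\nu_F-\nu_v\,x ,$$
with the constant $t$ chosen so that $\int\la U,x\ra=0$. This map is equivariant, and its components are Jacobi fields by \eqref{jacobi}. By the claim $\la U,x\ra\equiv0$, so $U\equiv0$. In other words, $\nu_v=\lambda(X_v-t)$ where $x\neq0$. Letting $v$ run through an orthonormal basis of $E\cap F^\perp$ and moving the origin accordingly, we obtain \eqref{radial}.
\end{proof}

The proposition needs three directions in the edge. For surfaces in $\R^3$ we use two other variations, which exploit the identity $B^2=\frac12|B|^2\,\mathrm{Id}$, valid when $n=2$. The function $\phi$ below is the test function of \cite{BD} in the form given to it in \cite{LX,So}; what we add is the formula for $Q(\phi)$.

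\begin{lemma}\label{surfaces}
Let $n=2$.

{\rm i)} If $k=1$, then $g=\la Y_E,\nu\ra$ belongs to $\mathcal F$, and
$$Q(g)=-\frac12\int|B|^2|\nu_E|^4 .$$

{\rm ii)} If \eqref{compat} holds, then $\phi=1-\la X-a,\nu\ra$ belongs to $\mathcal F$, and for any unit vector $e\in E$,
$$Q(\phi)=-3\int|B|^2\nu_e^2 .$$
\end{lemma}

\begin{proof}
i) Formula \eqref{b1} says that $\int Y_e\nu_e=0$, so $g\in\mathcal F$. Extend $Q$ and $\la\cdot,\cdot\ra$ complex bilinearly. Let $\epsilon=e_1+ie_2$ for an orthonormal basis $e_1,e_2$ of $E$, and put $\zeta=\la Y,\epsilon\ra$, $u=\la\nu,\bar\epsilon\ra$. Then
$$\zeta u=g+i\,(X_{e_2}\nu_{e_1}-X_{e_1}\nu_{e_2}).$$
Both $u$ and the imaginary part of $\zeta u$ are Jacobi fields. Therefore
$$Q(g)=Q(\zeta u,\zeta u)-Q(u,\zeta^2u)=\int u^2\la\nabla\zeta,\nabla\zeta\ra .$$
By \eqref{Y} and $\la\epsilon,\epsilon\ra=0$,
$$\la\nabla\zeta,\nabla\zeta\ra=\tfrac12|B|^2\la\epsilon^T,\epsilon^T\ra=-\tfrac12|B|^2\bar u^2 .$$
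Since $|u|=|\nu_E|$, the formula follows.

ii) With $Z$ and $T$ as in the proof of Lemma \ref{balance}, we have $\phi=-\la Z,\nu\ra$ and $\la T,e\ra=Y_e\nu_e+\phi$. By \eqref{divT}, $\int\la T,e\ra=\int\dv(X_eT)=0$, and so $\phi\in\mathcal F$. By \eqref{basic}, $L\phi=|B|^2$, and by \eqref{robin}, $\partial_\eta\phi=-\kappa\la Z,\eta\ra=q\phi$. Hence $Q(\phi)=-\int|B|^2\phi$. Finally, by \eqref{Y} and \eqref{divT},
$$0=\int\dv(Y_eBT)=-\int\big(\la B^2T,e\ra+|B|^2Y_e\nu_e\big)=-\frac12\int|B|^2(\phi+3Y_e\nu_e),$$
and $\int|B|^2Y_e\nu_e=-\int|B|^2\nu_e^2$ by \eqref{b2}.
\end{proof}

\section{Theorem}\label{main}

We can now state and prove our result.

\begin{theorem}\label{thm}
Let $\Pi_1,\dots,\Pi_k$ be hyperplanes in $\R^{n+1}$, $n\ge2$, with linearly independent normals. Let $\Sigma$ be a compact connected oriented immersed hypersurface of constant mean curvature, each of whose boundary components $C$ lies on one of the $\Pi_i$ and meets it at a constant angle $\theta_C\in(0,\pi)$. Suppose that $\Sigma$ is not part of a round sphere.

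\noindent{\rm 1)} If $\theta_C$ depends only on the hyperplane on which $C$ lies, then
$$\Ind\Sigma\ge n-k-1 .$$
If moreover $n=k=2$, then $\Ind\Sigma\ge1$.

\noindent{\rm 2)} If $k=1$, then, with no relation assumed among the angles $\theta_C$,
$$\Ind\Sigma\ge\max\{1,n-2\}.$$

On the other hand, for every $n\ge2$ there is an embedded hypersurface as in {\rm 2)} with $\Ind\Sigma=n+1$.
\end{theorem}

\begin{proof}
Put the origin at a common point of the walls. There is nothing to prove if $k=n+1$, so let $m=n+1-k\ge1$, and normalize $H=1$. We assume that one of the inequalities fails and show that $B=0$ on a nonempty open set. By analyticity $\Sigma$ is then totally umbilic with $H=1$, and so it is part of a unit sphere.

1) Here \eqref{compat} has a solution. Suppose that $\Ind\Sigma\le n-k-2=m-3$. Choose the origin as in Proposition \ref{symmetry} and fix a unit vector $e\in E$. Then $X_e\nu_e\ge0$, and by \eqref{b1} this function is positive on a nonempty open set. By \eqref{b2}, $B=0$ on that set. If $n=k=2$ and $\Sigma$ is stable, then Lemma \ref{surfaces} ii) gives $B=0$ on $\{\nu_e\ne0\}$, which is nonempty by \eqref{b1}.

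2) If $n=2$ and $\Sigma$ is stable, then Lemma \ref{surfaces} i) gives $B=0$ on the nonempty set $\{\nu_E\ne0\}$. Let $n\ge3$, so that $m=n$, and suppose that $\Ind\Sigma\le n-3$. Choose the origin as in Proposition \ref{symmetry}, and put $r=|X_E|$, $z=\la X,N_1\ra$. On $\{r>0\}$ the function $\nu_r=\la X_E,\nu\ra/r$ is nonnegative, and it is not identically zero by \eqref{b1}.

We first show that $r$ vanishes somewhere. Otherwise let $\omega$ be the pullback of the volume form of $S^{n-1}\subset E$ by $X_E/r$. Then $d(z\omega)=dz\wedge\omega$ is, up to a fixed sign, $r^{1-n}\nu_r$ times the volume form of $\Sigma$. Since $z=0$ on $\partial\Sigma$, Stokes' theorem gives $\int r^{1-n}\nu_r=0$, which is impossible.

On $\{r>0\}$ the hypersurface is locally obtained by rotating a curve $(r(s),z(s))$, which we parametrize by arc length so that $\nu=z'X_E/r-r'N_1$. Thus $\nu_r=z'$. The principal curvatures are $z'/r$, with multiplicity $n-1$, and the curvature $\kappa$ of the curve, which satisfies $z''=\kappa r'$. Hence
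$$\big(r^{n-1}(z'-r)\big)'=r^{n-1}r'\big((n-1)z'/r+\kappa-n\big)=0 .$$
So $r^{n-1}(\nu_r-r)$ is constant on each component of $\{r>0\}$. Because $\Sigma$ is connected, the closure of each component contains a zero of $r$, and the constant is $0$. Thus $n-1$ principal curvatures are equal to $1$, and so is the last one.

The last assertion of the theorem is Proposition \ref{example} in the next section.
\end{proof}

In particular a stable $\Sigma$ is part of a sphere in case 1) when $k\le n-2$ or $n=k=2$, and in case 2) for all $n\geq2$.

\begin{remark}\label{weight}
When the normals are independent and each wall is met at a single angle, Souam \cite{So} showed that the function $\phi$ of Lemma \ref{surfaces} satisfies, in all dimensions,
$$Q(\phi)=-\int|B|^2\big(1+\la a,\nu\ra\big).$$
This settles the stable case when $|a|<1$. The unit spheres with the prescribed contact angles are those centered on $a+E$, and for $m\ge1$ they miss the edge exactly when $|a|>1$. In that range the weight $1+\la a,\nu\ra$ changes sign on these spheres. Theorem \ref{thm} places no restriction on $a$.
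\end{remark}

\begin{remark}
The independence of the normals was used only to find a common point of the walls, to compute $m$, and to solve \eqref{compat}. Consider any number of walls containing a common $m$-plane, with any angles $\theta_C$, and suppose that $\Ind\Sigma\le m-3$. Then $\Sigma$ is rotationally symmetric by Proposition \ref{symmetry}, and it is part of a sphere if and only if \eqref{compat} has a solution. Sufficiency is the proof of 1). Necessity holds because the center $a$ of a unit sphere satisfies $\nu=X-a$.
\end{remark}

\begin{remark}
It is natural to expect that stability forces $\Sigma$ to be spherical for all $k\le n+1$, and we have not been able to prove this. The restriction to $k\le n-2$ comes from Lemma \ref{trace}, which needs $m\ge3$. Nor have we determined the least index in case 2), which lies between $\max\{1,n-2\}$ and $n+1$. The examples below have two contact angles, so they say nothing about the sharpness of 1).
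\end{remark}

\section{Ring-shaped drops}\label{ring}

It remains to produce the examples. They are pieces of nodoids, lying as graphs over an annulus in the wall. In this section $H$ is not normalized.

\begin{prop}\label{example}
For every $n\ge2$ there is a compact embedded capillary hypersurface in the half-space $\{x_{n+1}\ge0\}$ which has two boundary components, is not part of a sphere, and has index $n+1$.
\end{prop}

\begin{proof}
Let $0<r_0<\rho<1$ and $g(r)=r-\rho^nr^{1-n}$. For small $\varepsilon>0$ let $\Sigma$ be the radial graph of
$$u(r)=-\int_{r_0}^r\frac{\varepsilon g(t)}{\sqrt{1-\varepsilon^2g(t)^2}}\,dt$$
over the annulus $\{r_0\le r\le1\}\subset\R^n$. The radial component of its upward normal is $\varepsilon g$, so $nH=\varepsilon r^{1-n}(r^{n-1}g)'=n\varepsilon$. It is not umbilic, since $g/r\neq1$. We require $u(1)=0$. After division by $\varepsilon$, this condition reads at $\varepsilon=0$
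\begin{equation}\label{rho}
2\rho^n\int_{r_0}^1r^{1-n}\,dr=1-r_0^2 .
\end{equation}
The solution of \eqref{rho} satisfies $\rho\to0$ and $r_0/\rho\to0$ as $r_0\to0$. For fixed small $r_0$, the implicit function theorem gives $\rho=\rho(\varepsilon)$ near this solution with $u(1)=0$. As $u$ increases on $(r_0,\rho)$ and decreases on $(\rho,1)$, the graph lies in the half-space. It meets the wall at a constant angle along each of its two boundary spheres.

Expansion in spherical harmonics of degree $\ell=0,1,2,\dots$ splits $Q$ into the forms
$$Q_\ell(\varphi)=\int\Big(\varphi_s^2+\frac{\ell(\ell+n-2)}{r^2}\varphi^2-|A|^2\varphi^2\Big)r^{n-1}ds-\sum_{r\in\{r_0,1\}}q\,r^{n-1}\varphi^2$$
on the profile curve, where $s$ is arc length. These forms increase strictly with $\ell$. We count their negative eigenvalues.

The Jacobi fields $\nu_e$, $e\in\R^n$, show that $g$ is an eigenfunction of $Q_1$ with eigenvalue $0$. In particular $q=\partial_\eta g/g$ at both ends. Since $g$ has exactly one zero, Sturm's theorem shows that $0$ is the second eigenvalue. So $Q_1$ has exactly one negative eigenvalue, and $Q_0$ has at least two. The vertical component of $\nu$ is a positive solution of $Lw=0$, so $Q_0\ge0$ on the functions vanishing at both ends. These form a subspace of codimension two, and hence $Q_0$ has exactly two negative eigenvalues.

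We claim that $Q_2$ is positive definite if first $r_0$ and then $\varepsilon$ are chosen small. As $\varepsilon\to0$ its coefficients converge uniformly to those of
$$Q_2^0(\varphi)=\int_{r_0}^1\Big(\varphi'^2+\frac{2n}{r^2}\varphi^2\Big)r^{n-1}dr-q_1\varphi(1)^2-q_0r_0^{n-1}\varphi(r_0)^2 ,$$
where $\rho$ is given by \eqref{rho} and
$$q_1=\frac{g'(1)}{g(1)}=\frac{1+(n-1)\rho^n}{1-\rho^n},\qquad
r_0q_0=-\frac{r_0g'(r_0)}{g(r_0)}=\frac{n-1+(r_0/\rho)^n}{1-(r_0/\rho)^n}.$$
The positive function $p(r)=r^2+r_0^{(n+2)/2}r^{-n}$ solves $(r^{n-1}p')'=2nr^{n-3}p$. Integrating by parts, we obtain
\begin{align*}
Q_2^0(\varphi)=\int_{r_0}^1p^2\big((\varphi/p)'\big)^2r^{n-1}dr
&+\Big(\frac{p'(1)}{p(1)}-q_1\Big)\varphi(1)^2\\
&+\Big(-\frac{r_0p'(r_0)}{p(r_0)}-r_0q_0\Big)r_0^{n-2}\varphi(r_0)^2 .
\end{align*}
As $r_0\to0$ the two expressions in large parentheses tend to $2-1$ and $n-(n-1)$, respectively. So for small $r_0$ the form $Q_2^0$ is coercive on $H^1(r_0,1)$, and then so is $Q_2$ for small $\varepsilon$.

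The harmonics of degree one have multiplicity $n$. Hence $Q$ has exactly $n+2$ negative eigenvalues on $H^1(\Sigma)$. Finally, by \eqref{basic} and \eqref{robin}, the function $h=\la X,\nu\ra$ satisfies $Q(h,f)=-nH\int f$ for all $f$, and $\int h$ is $n+1$ times the enclosed volume. So $H^1(\Sigma)=\mathcal F\oplus\R h$ is a $Q$-orthogonal decomposition with $Q(h)<0$. Therefore $\Ind\Sigma=n+1$.
\end{proof}

\end{document}
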